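\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\vis}{\operatorname{vis}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title{On Walking into the Kernel of a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A robot is set down in a star-shaped polygon that it does not know. It can look around, and it wants to reach a point from which everything is visible. By what factor must its walk exceed the distance to the nearest such point? The bounds known since 2000 are $1.515$ and $3.1226$. We improve both.

First, we give a strategy with competitive ratio~$2$, whichever norm is used to measure length. For the Manhattan norm and the maximum norm we prove this optimal, which settles the problem in these metrics. For Euclidean length the ratio can be pushed slightly below~$2$.

Second, we show that the path of a competitive robot in the Euclidean plane obeys a linear differential inequality. With a single hidden region, the ratio must be at least $1/(2k_0^2-1)=1.5332\ldots$, where $k_0$ is the modulus at which the complete elliptic integrals satisfy $K=2E$. With two hidden regions it must exceed $1.55$. The exact Euclidean value remains open.
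\end{abstract}

\section{Introduction}

A robot without a map has to make detours. How long they must be is known exactly for only a few geometric tasks, among them looking around a corner~\cite{ikm} and walking along a street~\cite{k,iklss}.

In 1995, Icking and Klein~\cite{ik} posed the {\em kernel search problem}. The kernel of a simple polygon $P$ consists of the points that see all of $P$, and $P$ is star-shaped if there are such points. A robot with a vision system starts somewhere in an unknown star-shaped polygon and has to walk into its kernel. A strategy has {\em competitive ratio} $C$ if the walk is never longer than $C$ times the distance from the start to the kernel. Strategies are deterministic throughout.

Icking and Klein proposed to follow the angular bisector of a wedge known to contain the kernel. The resulting path is self-approaching, which gives the ratio $5.3331\ldots$~\cite{ikl}. Lee and Chwa~\cite{lc} showed that the exact ratio of this strategy is $\pi+1$. Other strategies brought the bound down to $1+2\sqrt2$ (Lee et al.~\cite{lsksc}) and to $3.1226$ (Palios~\cite{p}). The lower bound $\sqrt2$ of~\cite{ik} was raised to $1.44$ by L\'opez-Ortiz and Schuierer, and then to $1.515$ by Anderson and L\'opez-Ortiz~\cite{al}, who used a numerical computation. We know of no later progress.

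A separate line of work concerns convex body chasing~\cite{fl}. There a player is shown a sequence of convex sets and must enter each of them in turn. Bubeck et al.~\cite{bklls} used the Steiner point to chase nested sets. Argue et al.~\cite{agtg} and Sellke~\cite{s} extended this idea to arbitrary sequences, and Sellke's functional Steiner point has ratio $d$ in every normed space of dimension~$d$.

In Section~\ref{path-sec} we put Sellke's point to work for kernel search. Our robot is not shown the half-plane it has to enter, since the edge defining it is hidden, and it cannot walk through walls. We let it turn an imaginary line about a corner, and we show that it catches sight of the hidden edge before the line has turned too far. This gives ratio~$2$ in every norm. A lopsided version of the Steiner point gives $1.999$ in the Euclidean case; the gain is small, but it shows that $2$ is not the Euclidean optimum.

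For the lower bounds, we show in Section~\ref{hide-sec} that an adversary can at any moment shrink the kernel to almost any point not yet ruled out. Two such points pull the robot in opposite directions. In Section~\ref{diff-sec} we combine the two constraints into a linear differential inequality. Section~\ref{lower-sec} draws the conclusions. With one hidden region, a combination of elliptic integrals must not become negative, and its sign change forces $C\ge1.5332\ldots$ With two, a short calculation gives $C>1.55$. For the Manhattan and maximum norms we obtain $C\ge2$.

Thus the optimal ratio is exactly $2$ for these two norms. In the Euclidean case we do not determine it; we narrow its range from $[1.515,\,3.1226]$ to $[1.55,\,1.999]$.

\section{The search path}\label{path-sec}

The robot starts at the origin. Lengths are measured in an arbitrary norm $\|\cdot\|$. We write $|\cdot|$ for the Euclidean norm, and all angles are Euclidean.

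\subsection{What the robot sees}

Polygons are closed sets. A point $p$ {\em sees} $q$ if the segment $pq$ lies in $P$, and $\vis(p)$ is the set of points seen by $p$. A robot at $p$ knows $\vis(p)$, and it knows which of these points lie on the boundary of $P$. The components of $P\setminus\vis(p)$ are called {\em caves}. The segments that separate them from $\vis(p)$ are {\em windows}.

For an edge $f$ of $P$ let $H_f$ be its closed inner half-plane. We say that $f$ {\em faces away} from $p$ if $p\notin H_f$. As is well known, $\ker P$ is the intersection of all $H_f$.

\begin{lemma}\label{Q-lem}
For $p\in P$ let $Q(p)$ be the kernel of $\vis(p)$. This is a compact convex subset of $P$ containing $p$ and $\ker P$. Each of its points sees all of $\vis(p)$.
\end{lemma}
\begin{proof}
The kernel of a compact set is compact and convex, so only the inclusion $\ker P\subseteq Q(p)$ needs an argument. Let $z\in\ker P$ and $x\in\vis(p)$. Since $z$ sees every point of the segment $px$, the triangle $zpx$ lies in $P$. Hence the segment $zx$ lies in $\vis(p)$.
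\qed
\end{proof}

Let $w\ne p$, and let $H$ be a closed half-plane bounded by the line through $w$ and $p$. For $0\le\beta<\pi$ we denote by $r_\beta$ the closed ray from $w$ in $H$ that forms the angle $\beta$ with the ray from $w$ through $p$. Let $A_\beta$ be the closed wedge that remains of $H$ when the sector swept out between $r_0$ and $r_\beta$ is removed. Thus $A_0=H$, and the convex sets $A_\beta$ shrink as $\beta$ grows.

\begin{lemma}\label{corner-lem}
A robot at $p\notin\ker P$ can name a visible vertex $w$ and a half-plane $H$ as above, such that for an edge $f$ at $w$ and an angle $\beta^*\in(0,\pi)$, both unknown to the robot, the following hold.

(i) Edge $f$ faces away from $p$, and $\ker P\subseteq A_{\beta^*}\subseteq H_f$.

(ii) Every point of $r_{\beta^*}$ that sees $w$ also sees $f$.
\end{lemma}
\begin{proof}
Since $p$ does not see all of $P$, some ray from $p$ contains a window. The first window on this ray begins at a reflex vertex $w$ whose two edges lie on the same closed side of the ray. Let $H$ be the other side.

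We measure angles at $w$ from the direction of $p$, turning through $H$ first. The two edges leave $w$ at angles $\pi+\beta^*$ and $\pi+\beta'$, where $0<\beta^*<\beta'\le\pi$. Let $f$ be the first of them. Their inner half-planes consist of the angles $[\beta^*,\beta^*+\pi]$ and $[\beta'-\pi,\beta']$, so they intersect in the sector $[\beta^*,\beta']$. This gives~(i). Claim~(ii) holds because $f$ prolongs $r_{\beta^*}$ beyond~$w$.
\qed
\end{proof}

\subsection{The rounds of the strategy}

The robot maintains a convex set $X$ known to contain the kernel. With such a set we associate a position $S(X)$ and a budget $T(X)$.

Fix a compact convex set $B$ of area $|B|>0$, and let $h(z)=\max_{u\in B}\scp{z}{u}$. Let $\sigma$ denote Euclidean arc length on $\partial B$, and $\nu$ the Euclidean outer unit normal. For a non-empty compact convex set $X$ we put
\begin{gather*}
W_X(u)=\min_{z\in X}\big(h(z)-\scp{z}{u}\big),\\
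S(X)=-\frac1{|B|}\int_{\partial B}W_X\,\nu\,\mathrm{d}\sigma,
\qquad
T(X)=\frac1{|B|}\int_{\partial B}W_X\,\|\nu\|\,\mathrm{d}\sigma .
\end{gather*}
If $B$ is the unit ball of the dual norm, $S(X)$ is Sellke's functional Steiner point~\cite{s} for a nested sequence ending in $X$. The next lemma and its proof are his, except that we allow any $B$. We first use the lemma and prove it afterwards.

\begin{lemma}\label{steiner-lem}
(i) We have $S(X)\in X$.

(ii) If $0\in X$ then $S(X)=0$ and $T(X)=0$.

(iii) If $Y\subseteq X$ then $\|S(Y)-S(X)\|\le T(Y)-T(X)$.
\end{lemma}

The strategy proceeds in rounds. Before each round, $X$ is a compact convex set with $\ker P\subseteq X\subseteq P$, the robot stands at $p=S(X)$, and it has walked a distance of at most $T(X)$. Initially this holds for $X=Q(0)$.

If $p$ sees all of $P$, the robot stops. Otherwise it picks $w$ and $H$ by Lemma~\ref{corner-lem} and considers the shrinking sets
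\[
X_\beta=X\cap Q(p)\cap A_\beta ,
\]
for those $\beta$ for which they are not empty. By Lemma~\ref{steiner-lem}~(iii), the map $\beta\mapsto S(X_\beta)$ has bounded variation on every closed subinterval of its domain. We obtain a continuous curve by starting with the segment from $p$ to $S(X_0)$, then following this map, and bridging each of its one-sided jumps by a segment.

This curve depends only on what the robot knows at $p$. The robot walks along it. As soon as it sees $f$ it learns $\beta^*$, and it ends the round at $S(X_{\beta^*})$, replacing $X$ by $X_{\beta^*}$.

\begin{lemma}\label{rounds-lem}
The robot can carry out this strategy. It reaches the kernel after finitely many rounds, on a path of length at most $T(\{z\})$ for every $z\in\ker P$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{Q-lem} and~\ref{corner-lem}, the sets $X_\beta$ with $\beta\le\beta^*$ contain $\ker P$, so they are not empty. The curve stays in the closed convex set $Q(p)\cap H$. Hence it lies in $P$, and all of its points see $w$.

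The part of the curve up to $S(X_{\beta^*})$ runs within $H$ from $p\in r_0$ to a point of $A_{\beta^*}$. Therefore it meets $r_{\beta^*}$. There the robot sees $f$, by Lemma~\ref{corner-lem}~(ii). Thus it learns $\beta^*$ no later than at the point where it has to stop.

By Lemma~\ref{steiner-lem}~(iii), the length walked in this round is at most $T(X_{\beta^*})-T(X)$, so the conditions for the next round are met. All later positions lie in $X_{\beta^*}\subseteq H_f$. Thus $f$ never faces away from the robot again, and there are at most as many rounds as edges. The final set $X$ contains each $z\in\ker P$, hence $T(X)\le T(\{z\})$.
\qed
\end{proof}

\begin{theorem}\label{upper-theo}
For every norm, the kernel can be reached with competitive ratio~$2$. For the Euclidean norm it can be reached with ratio $1.999$.
\end{theorem}
\begin{proof}
Let $B$ be the unit ball of the dual norm. Then $h(z)=\|z\|$, and at a boundary point $u$ with normal $\nu$ we have $\|\nu\|=h(\nu)=\scp{\nu}{u}$. Consequently,
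\[
T(\{z\})=\frac{\|z\|}{|B|}\int_{\partial B}\scp{\nu}{u}\,\mathrm{d}\sigma
-\frac1{|B|}\int_{\partial B}\scp{z}{u}\scp{\nu}{u}\,\mathrm{d}\sigma .
\]
The first integral equals $2|B|$, and the second vanishes because $B=-B$. So $T(\{z\})=2\|z\|$, and Lemma~\ref{rounds-lem} applies.

Now let the norm be Euclidean and $0\notin\ker P$. By Lemma~\ref{corner-lem}, the robot knows a half-plane that contains the kernel and has $0$ on its boundary. We may take it to be the upper half-plane. Let $B$ be the union of the upper half of the unit disk and the rectangle $[-1,1]\times[-0.964,0]$, with the two lower corners rounded off by quarter circles of radius $0.9$.

For $z$ in the upper half-plane we have $h(z)=|z|$. Moreover, $\int_{\partial B}u\,\mathrm{d}\sigma=(0,\mu)$, where
\[
\mu=2-2\Big(\frac{0.064^2}{2}+0.9\,\big(0.064\,\frac{\pi}{2}+0.9\big)+0.1\cdot0.964\Big)=0.0021\ldots>0 .
\]
The perimeter of $B$ is $1.9\pi+0.328$, and its area is $0.905\pi+0.308$. Therefore
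\[
T(\{z\})\le\frac{1.9\pi+0.328}{0.905\pi+0.308}\,|z|\le1.999\,|z|
\]
holds for all $z\in\ker P$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{steiner-lem}]
The function $W_X$ is concave and Lipschitz, so it is differentiable almost everywhere. Where it is, $-\nabla W_X(u)$ is the point of $X$ at which the minimum is attained. By the divergence theorem,
\[
S(X)=\frac1{|B|}\int_B-\nabla W_X(u)\,\mathrm{d}u .
\]
This is an average of points of $X$, which proves~(i). For $u\in B$ we have $h(z)-\scp{z}{u}\ge0$, with equality at $z=0$. This gives~(ii). If $Y\subseteq X$ then $W_Y-W_X\ge0$, and~(iii) is the triangle inequality for integrals.
\qed
\end{proof}

\section{Hiding the kernel}\label{hide-sec}

We now describe the polygons used in all our lower bounds. Fix $a\in[0,\pi/2)$, and let
\[
w=(\cos a,\sin a),\qquad \bar w=(-\cos a,\sin a).
\]
The triangle $\Delta$ with vertices $0,w,\bar w$ is called the {\em pit}. For $a=0$ it degenerates to a segment. Let $\Gamma$ be the cone of all points whose polar angle lies in $[a,\pi-a]$, and let $\Sigma=[-N,N]^2$ for some large $N$.

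For $x\neq w$ let $\alpha(x)\in[0,2\pi)$ be the clockwise angle at $w$ from the direction of $0$ to the direction of $x$. We call it the {\em angle of $x$}. The pit occupies angles in $[0,a]$, and the half-plane above the pit occupies the angles $[a,\pi+a]$. For $a<\gamma<\pi$ we define the polygon
\[
P_\gamma=\Delta\cup\{x\in\Sigma\setminus\{w\} : a\le\alpha(x)\le\pi+\gamma\}.
\]
It has a reflex vertex at $w$, whose second edge leaves at angle $\pi+\gamma$. Its other edges are the two sides of the pit, a horizontal floor to the left of $\bar w$, and parts of the sides of $\Sigma$. Intersecting their inner half-planes, we find that $\ker P_\gamma=Z_\gamma$, where for $a\le\alpha<\pi$
\[
Z_\alpha=\{w\}\cup\{z\in(\Gamma\cap\Sigma)\setminus\{w\} : \alpha\le\alpha(z)\le\pi\}.
\]
These are closed convex sets with interior points.

Consider a strategy with competitive ratio $C$. Fix $\gamma_0\in(a,\pi)$ and let the robot run in $P_{\gamma_0}$, at unit speed. It starts at angle $0$ and ends in $Z_{\gamma_0}$. So for each $\alpha\in[a,\gamma_0)$ there is a first time $t(\alpha)$ at which it is at angle $\alpha$ or at $w$. Let $p(\alpha)$ be its position at that time.

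\begin{lemma}\label{trap-lem}
For all $\alpha\in[a,\gamma_0)$ and $z\in Z_\alpha$ we have
\[
t(\alpha)+\|p(\alpha)-z\|\le C\,\|z\| .
\]
\end{lemma}
\begin{proof}
By continuity we may assume that $z$ is an interior point of $Z_\alpha$. Then $\gamma:=\alpha(z)$ lies in $(\alpha,\pi)$, and $z\in\ker P_\gamma$.

Choose two distinct points $x_1,x_2$ in the interior of the same side of $\Sigma$, with angles strictly between $\pi+\alpha$ and $\pi+\gamma$. At each $x_i$ we attach a thin triangle to the outside of $P_\gamma$. Its base is a short piece of $\partial\Sigma$ centered at $x_i$, and its apex is $x_i+\delta(x_i-z)$. For small $\delta>0$ and short bases the two triangles are disjoint, and all of their points have angles strictly between $\pi+\alpha$ and $\pi+\gamma$. Let $P'$ be the resulting polygon.

The point $z$ lies in the inner half-planes of the four new edges, so $z\in\ker P'$. On the other hand, $\ker P'$ lies in the two cones spanned by the triangles at their apices. As the bases shrink, these cones close down on two different lines through $z$. Hence $\ker P'$ shrinks to $\{z\}$.

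Before time $t(\alpha)$, the robot's angle lies in $[0,\alpha)$. In $P_{\gamma_0}$ as well as in $P'$, such a position sees no point of angle greater than $\pi+\alpha$, because the line of sight would cross the exterior sector of angles just below $2\pi$. Up to angle $\pi+\alpha$ the two polygons and their boundaries coincide. So the robot walks the same path in $P'$ until time $t(\alpha)$.

If the kernel of $P'$ is small enough, the robot has not entered it by then, and still has to walk there from $p(\alpha)$. Its total cost is at most $C\|z\|$. The claim follows as the kernel shrinks to $z$.
\qed
\end{proof}

\section{A differential inequality}\label{diff-sec}

In this section the norm is Euclidean and $C>1$. Let
\[
\kappa=\sqrt{C^2-1},\qquad \alpha_C=\arccos(-1/C)=\frac{\pi}{2}+\arctan\frac1\kappa .
\]
We assume $a\le\pi-\alpha_C$, and we choose $\gamma_0\in(\alpha_C,\pi)$ and $N>C/\kappa$. From now on we count angles backwards from $\alpha_C$. That is, we regard $t$ and $p$ as functions of
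\[
\theta=\alpha_C-\alpha\in[0,\alpha_C-a].
\]
Let $u=u(\theta)$ be the unit vector of polar angle $a-\alpha$, and let $v$ be $u$ turned counterclockwise by $\pi/2$. With $R=|w-p|$ we have
\[
p=w-R\,u\qquad\mbox{and}\qquad w=\cos\alpha\;u+\sin\alpha\;v .
\]

\subsection{Two constraints}

The robot must be close to $w$, in case the kernel is there. It must not be too close, in case the kernel lies far out on its ray.

\begin{lemma}\label{two-lem}
For all $\theta\in[0,\alpha_C-a]$,
\begin{equation}\label{two-eq}
t+R\le C\qquad\mbox{and}\qquad t-R\le C\cos\theta .
\end{equation}
\end{lemma}
\begin{proof}
The first inequality is Lemma~\ref{trap-lem} for $z=w$. For the second, let
\[
R^*=\cos\alpha+\frac{\sin\alpha}{\kappa}=\frac{C\sin\theta}{\kappa}\ge0,
\qquad
z=w-R^*u=\sin\alpha\,\Big(v-\frac{u}{\kappa}\Big).
\]
This point lies on the ray of angle $\alpha$ from $w$, and $|z|=C\sin\alpha/\kappa<N$. Its polar angle is $a+\theta\in[a,\pi-a]$. Hence $z\in Z_\alpha$, and Lemma~\ref{trap-lem} gives $t+R^*-R\le C^2\sin\alpha/\kappa$. Thus
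\[
t-R\le\kappa\sin\alpha-\cos\alpha=C\cos\theta ,
\]
as claimed.
\qed
\end{proof}

\subsection{Weighting the constraints}

For a fixed unit vector $e$, the time elapsed minus the robot's progress in direction $e$ never decreases. We let $e$ turn with $\theta$, and choose a weight for which the effect of the turning is a multiple of $t-R$.

\begin{lemma}\label{weight-lem}
Let $0<\theta_1\le\alpha_C-a$. Let $\chi:[0,\theta_1]\to[0,\pi)$ be continuously differentiable with $\chi(0)=0$, and define $M$ by
\begin{equation}\label{M-eq}
M'=(1+\chi')\tan(\chi/2)\,M,\qquad M(0)=1 .
\end{equation}
Suppose that $M'\ge0$. Put $e=\cos\chi\;u+\sin\chi\;v$ and
\[
F=M\,\big(t+\scp{w-p}{e}\big)=M\,(t+R\cos\chi).
\]
Then
\[
F(\theta_1)\le C\,\Big(1+\int_0^{\theta_1}M'(\theta)\cos\theta\,\mathrm{d}\theta\Big).
\]
\end{lemma}
\begin{proof}
For $\theta<\theta'$ we have $|p(\theta)-p(\theta')|\le t(\theta)-t(\theta')$. In particular, $t$ and $p$ have bounded variation. Integration by parts gives
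\[
F(\theta_1)-F(0)=\int_0^{\theta_1}M\,\big(\mathrm{d}t-\scp{e}{\mathrm{d}p}\big)
+\int_0^{\theta_1}\big(M't+R\,\scp{u}{(Me)'}\big)\,\mathrm{d}\theta .
\]
The first integral is at most $0$, since this holds for each of its Riemann--Stieltjes sums.

The vector $e$ has polar angle $a-\alpha_C+\theta+\chi$, so $\scp{u}{e'}=-(1+\chi')\sin\chi$. By~(\ref{M-eq}) and $\sin\chi=(1+\cos\chi)\tan(\chi/2)$,
\[
\scp{u}{(Me)'}=M'\cos\chi-M'(1+\cos\chi)=-M' .
\]
So the second integrand equals $M'(t-R)$, which is at most $CM'\cos\theta$ by~(\ref{two-eq}). Finally, $F(0)=t(0)+R(0)\le C$, again by~(\ref{two-eq}).
\qed
\end{proof}

\section{Lower bounds}\label{lower-sec}

\subsection{One cave}

Let $K(k)$ and $E(k)$ be the complete elliptic integrals of the first and second kind. The function $2E-K$ decreases from $\pi/2$ to $-\infty$ on $[0,1)$. Let $k_0=0.9089\ldots$ be its zero.

\begin{theorem}\label{one-theo}
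In the Euclidean plane, every strategy has competitive ratio
\[
C\ge\frac1{2k_0^2-1}=1.5332\ldots,
\]
even on polygons that have only one cave when seen from the start.
\end{theorem}
\begin{proof}
We take $a=0$, so that all polygons of Section~\ref{hide-sec} have a single cave. We may assume $C>1$. The function
\[
y(\theta)=\frac2\pi\,K\big(\sin(\theta/2)\big)
\]
is the Legendre function $P_{-1/2}(\cos\theta)$; see~\cite[Chapters 14 and 19]{dlmf}. It is smooth and increasing on $[0,\pi)$, and it satisfies
\begin{equation}\label{leg-eq}
4\,(y'\sin\theta)'=y\sin\theta,\qquad y(0)=1,\quad y'(0)=0 .
\end{equation}
Define $\chi$ by $\tan(\chi/2)=2y'/y$. Then~(\ref{M-eq}) is solved by $M=y^2+4y'^2$, and $M\cos\chi=y^2-4y'^2$.

Integrating~(\ref{leg-eq}) and using that $y$ increases, we get $4y'\sin\theta\le y\,(1-\cos\theta)$. This implies $4y'\cot\theta\le y/2$, and therefore
\[
M'=2y'\,(y+4y'')=2y'\,(2y-4y'\cot\theta)\ge0 .
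\]
Moreover,
\[
1+\int_0^{\theta}M'(\vartheta)\cos\vartheta\,\mathrm{d}\vartheta=M\cos\theta+4yy'\sin\theta ,
\]
because both sides equal $1$ at $\theta=0$ and have the same derivative, by~(\ref{leg-eq}).

We apply Lemma~\ref{weight-lem} with $\theta_1=\alpha_C$. This value corresponds to the start, where $t=0$ and $R=1$. Since $C\cos\theta_1=-1$, we obtain
\[
y^2-4y'^2\le-y^2-4y'^2+4Cyy'\sin\theta_1 .
\]
After dividing by $2Cy$, this reads
\begin{equation}\label{sign-eq}
y(\theta_1)\cos\theta_1+2y'(\theta_1)\sin\theta_1\ge0 .
\end{equation}
Put $k=\sin(\theta_1/2)$. From
\[
\frac{\mathrm{d}K}{\mathrm{d}k}=\frac{E-(1-k^2)K}{k\,(1-k^2)}
\qquad\mbox{and}\qquad \cos\theta_1=1-2k^2
\]
we see that the left hand side of~(\ref{sign-eq}) equals $\frac2\pi\,(2E(k)-K(k))$. Hence $k\le k_0$, and $1/C=2k^2-1\le2k_0^2-1$.
\qed
\end{proof}

\subsection{Two caves}

If $a>0$, the robot must leave the pit before it knows on which side the deep cave is. This left-or-right dilemma also underlies the lower bound $\sqrt2$ for streets~\cite{k}. Here it comes on top of the cost of getting around the corner.

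\begin{theorem}\label{two-theo}
In the Euclidean plane, no strategy has competitive ratio $1.55$ or less.
\end{theorem}
\begin{proof}
Suppose that a strategy has ratio $C=1.55$. Then $\alpha_C=2.27203$, rounded to five places. We take $a=0.4<\pi-\alpha_C$.

The robot first attains angle $a$, or reaches $w$, when it arrives at the top side of the pit. Let this happen at time $t_0$ in the point $p_0=(x,\sin a)$. Before that time it sees only the pit and points above it. This part of the polygon is symmetric about the vertical axis, so the robot would arrive at the same point in the mirror image of $P_{\gamma_0}$. Replacing the strategy by its mirror image if necessary, we may assume $x\le0$.

We apply Lemma~\ref{weight-lem} with $\chi=\theta/2$ and $\theta_1=1.75<\alpha_C-a$. Writing $c=\cos(\theta/4)$, we have $M=c^{-6}$, which is increasing in $\theta$, and $\cos\theta=8c^4-8c^2+1$. Therefore
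\[
1+\int_0^{\theta}M'(\vartheta)\cos\vartheta\,\mathrm{d}\vartheta
=c^{-6}-12c^{-4}+24c^{-2}-12
=M\,\big(1-12c^2(1-c^2)^2\big).
\]
At $\theta_1$ we have $c^2=0.820498\ldots$ With $e=e(\theta_1)$, the lemma yields
\begin{equation}\label{up-eq}
t(\theta_1)+\scp{w-p(\theta_1)}{e}\ \le\ 1.55\cdot0.6828\ <\ 1.059 .
\end{equation}

The vector $e$ has polar angle $\varphi=a-\alpha_C+\frac32\theta_1=0.7529\ldots$ We have $t(\theta_1)\ge t_0\ge\sin a$ and $x\cos\varphi\le0$. Since the robot moves at unit speed,
\begin{align*}
t(\theta_1)+\scp{w-p(\theta_1)}{e}\ &\ge\ t_0+\scp{w-p_0}{e}\\
&\ge\ \cos(\varphi-a)+(1-\sin\varphi)\sin a\\
&>\ 0.938+0.316\cdot0.389\ >\ 1.060 .
\end{align*}
This contradicts~(\ref{up-eq}).
\qed
\end{proof}

\subsection{The Manhattan and maximum norms}

\begin{theorem}\label{max-theo}
If length is measured in the Manhattan norm or in the maximum norm, the optimal competitive ratio of kernel search is exactly~$2$.
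\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{upper-theo}. A linear map takes one of the two norms to the other and preserves visibility, so it suffices to prove the lower bound for the maximum norm.

Let $a=0$, so that $w=(1,0)$, and let $\alpha=\arctan\varepsilon$ for a small $\varepsilon>0$. The ray of angle $\alpha$ consists of the points $(x,\varepsilon(1-x))$ with $x\le1$. Each of them has norm at least $\varepsilon/(1+\varepsilon)$, so $t(\alpha)\ge\varepsilon/(1+\varepsilon)$.

The two points of this ray with $x=\pm\varepsilon$ belong to $Z_\alpha$. They have norm at most $\varepsilon(1+\varepsilon)$ and are $2\varepsilon$ apart, so one of them is at distance at least $\varepsilon$ from $p(\alpha)$. By Lemma~\ref{trap-lem},
\[
\frac{\varepsilon}{1+\varepsilon}+\varepsilon\le C\,\varepsilon\,(1+\varepsilon).
\]
Letting $\varepsilon$ tend to $0$ gives $C\ge2$.
\qed
\end{proof}

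\begin{thebibliography}{99}

\bibitem{al}
P.~Anderson and A.~L\'opez-Ortiz.
A new lower bound for kernel searching.
In {\em Proc. 12th Canadian Conference on Computational Geometry}, 2000.

\bibitem{agtg}
C.~J. Argue, A.~Gupta, Z.~Tang, and G.~Guruganesh.
Chasing convex bodies with linear competitive ratio.
{\em J. ACM} 68(5), Article 32, 2021.

\bibitem{bklls}
S.~Bubeck, B.~Klartag, Y.~T. Lee, Y.~Li, and M.~Sellke.
Chasing nested convex bodies nearly optimally.
In {\em Proc. 31st ACM-SIAM Symposium on Discrete Algorithms}, 2020.

\bibitem{fl}
J.~Friedman and N.~Linial.
On convex body chasing.
{\em Discrete Comput. Geom.} 9, 1993.

\bibitem{ik}
C.~Icking and R.~Klein.
Searching for the kernel of a polygon: a competitive strategy.
In {\em Proc. 11th Symposium on Computational Geometry}, pages 258--266, 1995.

\bibitem{ikl}
C.~Icking, R.~Klein, and E.~Langetepe.
Self-approaching curves.
{\em Math. Proc. Cambridge Philos. Soc.} 125, 1999.

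\bibitem{iklss}
C.~Icking, R.~Klein, E.~Langetepe, S.~Schuierer, and I.~Semrau.
An optimal competitive strategy for walking in streets.
{\em SIAM J. Comput.} 33, 2004.

\bibitem{ikm}
C.~Icking, R.~Klein, and L.~Ma.
How to look around a corner.
In {\em Proc. 5th Canadian Conference on Computational Geometry}, 1993.

\bibitem{k}
R.~Klein.
Walking an unknown street with bounded detour.
{\em Comput. Geom.} 1, 1992.

\bibitem{lc}
J.-H. Lee and K.-Y. Chwa.
Tight analysis of a self-approaching strategy for the online kernel-search problem.
{\em Inform. Process. Lett.} 69, 1999.

\bibitem{lsksc}
J.-H. Lee, C.-S. Shin, J.-H. Kim, S.~Y. Shin, and K.-Y. Chwa.
New competitive strategies for searching in unknown star-shaped polygons.
In {\em Proc. 13th Symposium on Computational Geometry}, 1997.

\bibitem{dlmf}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors.
{\em NIST Handbook of Mathematical Functions}.
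Cambridge University Press, 2010.

\bibitem{p}
L.~Palios.
A new competitive strategy for reaching the kernel of an unknown polygon.
In {\em Proc. 7th Scandinavian Workshop on Algorithm Theory}, pages 367--382, 2000.

\bibitem{s}
M.~Sellke.
Chasing convex bodies optimally.
In {\em Proc. 31st ACM-SIAM Symposium on Discrete Algorithms}, 2020. arXiv:1905.11968.

\end{thebibliography}

\end{document}
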